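\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\!\left[#1\right]}

\title{\bf Approximating $\ell_p$ Pattern Matching by Hashing Dyadic Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\ell_p$ pattern matching, a pattern of length $m$ slides along a text of length $n$, and their $\ell_p$ distance is to be reported at each alignment. Studen\'y and Uzna\'nski [CPM 2019] proved that for every constant $p\ge0$ these distances can be $(1+\varepsilon)$-approximated in time $\widetilde\bigo(n/\varepsilon)$, deterministically if $p\ge1$. We give a simpler proof. We write $|x-y|^p$ exactly as a sum of increments, one for each bit of $x$, and look the increments up in small hash tables. For $p\ge1$ the worst possible collision is harmless, and for $p<1$ the average collision is. We recover both original running times, including their dependence on $p$, and for constant $0<p<1$ we save a logarithmic factor.
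\end{abstract}

\section{Introduction}
Searching a text for approximate copies of a pattern is a basic task in string algorithms. In the text-to-pattern version we are given a text $T$ of length $n$ and a pattern $P$ of length $m\le n$, and we want the distance between $P$ and each length-$m$ fragment of $T$. The usual choices are the Hamming distance and, when the letters are non-negative integers smaller than $U$, the $\ell_p$ distances.

Exact Hamming distances can be found in time $\bigo(n\sqrt{m\log m})$, as shown by Abrahamson~\cite{Abr}. A polynomial improvement was announced only recently~\cite{Exact}, and no near-linear algorithm is known. For $(1+\varepsilon)$-approximation, Karloff~\cite{Kar} achieved time $\widetilde\bigo(n/\varepsilon^2)$.\footnote{The notation $\widetilde\bigo$ suppresses powers of $\log(nU/\varepsilon)$.} Kopelowitz and Porat reduced this to $\widetilde\bigo(n/\varepsilon)$~\cite{KP15}, and then found that hashing the alphabet to $\bigo(1/\varepsilon)$ letters is all that is needed~\cite{KP18}. More involved algorithms have since improved the dependence on $\varepsilon$ for the Hamming distance~\cite{CJVX,FKN,Uzn26}.

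For $\ell_1$, Lipsky and Porat~\cite{LP} obtained time $\widetilde\bigo(n/\varepsilon^2)$, and Gawrychowski and Uzna\'nski~\cite{GU} obtained $\widetilde\bigo(n/\varepsilon)$ with randomization. Studen\'y and Uzna\'nski~\cite{SU} extended the latter bound to every constant $p$, and made it deterministic for $p\ge1$.

Theirs is the only proof for general $p$ that we know of. It modifies $|x-y|^p$ three times: the function is truncated at each scale, both arguments are rounded, and the absolute value is replaced with a cyclic distance. For $p<1$ the input is also multiplied by a random real number. The error is then controlled by bounding the density of the resulting cyclic distance, treating its small and large values separately, and integrating. Altogether this takes seven lemmas and two intermediate theorems. One may ask whether a plain hashing argument, like that of~\cite{KP18}, can do the same job.

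In this note we show that it can. One exact identity and one error lemma serve all $p>0$. The two ranges of $p$ use the same algorithm, and differ only in the hash function.

\subsection{Definitions and preliminaries.}
\paragraph{Model.}
Letters come from $[U]=\{0,\ldots,U-1\}$, where $U\ge2$, and we put $u=\lceil\log_2U\rceil$. We use a RAM whose words can hold a letter or an array index. Like the analysis in~\cite{SU}, ours treats operations on reals, including powers, as exact and of unit cost. A remark at the end of Section~\ref{sec:main} deals with finite precision. For vectors $X,Y$ of lengths $n,m$, the FFT computes all the values $(X\star Y)[k]=\sum_{j=1}^mX[k+j]\,Y[j]$ in time $\bigo(n\log m)$. We call this one \emph{convolution}.

\paragraph{Text-to-pattern distance.}
For $p>0$, the $\ell_p$ distance at alignment $k\in\{0,\ldots,n-m\}$ is
\[
S[k]=\Big(\sum_{j=1}^m\big|T[k+j]-P[j]\big|^p\Big)^{1/p}.
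\]
For $p=0$ we let $S[k]$ be the Hamming distance, the number of $j$ with $T[k+j]\ne P[j]$. Given $0<\varepsilon\le1$, a \emph{$(1+\varepsilon)$-approximation} reports for each $k$ a number between $(1-\varepsilon)S[k]$ and $(1+\varepsilon)S[k]$.

\paragraph{Rounding.}
For a letter $x$ we write $x_i=\lfloor x/2^i\rfloor$, so that $x_0=x$ and $x_u=0$. The indices $i\in[u]$ are called \emph{levels}.

\subsection{Our results.}
We prove the two main theorems of~\cite{SU}. The hidden constants do not depend on $p$.

\begin{theorem}\label{th:large}
Let $p\ge1$ and $\varepsilon\le1/p$. The text-to-pattern $\ell_p$ distances can be $(1+\varepsilon)$-approximated deterministically in time $\bigo(\varepsilon^{-1}n\log m\log U)$.
\end{theorem}

\begin{theorem}\label{th:small}
Let $0<p<1$. The text-to-pattern $\ell_p$ distances can be $(1+\varepsilon)$-approximated with high probability\footnote{That is, all outputs are correct with probability at least $1-n^{-C}$, for any constant $C$ fixed in advance.} in time
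\[
\bigo\big(p^{-1}\varepsilon^{-1}n\log m\log U\log n\cdot\min(\log U,\,1/p)\big).
\]
\end{theorem}

The bound in~\cite{SU} has $\log U$ in place of the minimum. Together with the case $p=0$, recalled in Section~\ref{sec:ham}, the theorems give time $\widetilde\bigo(n/\varepsilon)$ for each constant $p\ge0$.

Several ingredients are borrowed. Spending one convolution on each letter of a small alphabet goes back to~\cite{FP,LP}. Summing the contributions of individual bits, each computed over a small alphabet, is the plan of~\cite{GU,SU}, and our estimate for $p\ge1$ is a stripped-down form of the geometric sum in~\cite{SU}. Hashing followed by Markov's inequality and a median is the argument of~\cite{KP18}. It is also the analysis of the Count-Min sketch~\cite{CM}, where it is combined with dyadic intervals to answer range queries.

The simplification comes from two changes. First, we expand only the text letter, and we expand it exactly. Second, we hash the \emph{names} of the increments and leave the function $|x-y|^p$ alone. A collision then returns a genuine increment of this function, and the total size of such increments is bounded by monotonicity. This observation, inequality~\eqref{eq:variation} below, replaces the random rescaling of~\cite{SU} and its analysis.

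\section{Approximation of \texorpdfstring{$\ell_p$}{lp} distances}\label{sec:main}
We construct a function $G(x,y)$ that is close to $|x-y|^p$ and can be summed over every alignment with few convolutions. Throughout, $x$ is a letter of the text and $y$ is a letter of the pattern.

\paragraph{Decomposition.}
Walk from $0$ to $x$ by switching on the bits of $x$, starting from the highest. For $x=13$ the walk is $0\to8\to12\to13$. At level $i$ it moves from $x_{i+1}2^{i+1}$ to $x_i2^i$. So it stays in place if $x_i$ is even, and otherwise it crosses the \emph{step} $I_i(x_i)$, where $I_i(c)=[(c-1)2^i,\,c2^i]$. Along this move the function $t\mapsto|t-y|^p$ changes by $w_i(x_i,y)$, where
\[
w_i(c,y)=\begin{cases}|c2^i-y|^p-|(c-1)2^i-y|^p&\text{if $c$ is odd,}\\0&\text{if $c$ is even.}\end{cases}
\]
Adding the changes to the starting value gives
\begin{equation}\label{eq:walk}
|x-y|^p=y^p+\sum_{i\in[u]}w_i(x_i,y).
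\end{equation}

\paragraph{Hashing.}
Fix an integer $K\ge4\max(1,p)$. At each level, the letter $y$ stores only the increments indexed by its \emph{window}
\[
W_i(y)=\{c\in[U]:|c-y_i|\le K\}.
\]
Since $y-2^i<y_i2^i\le y$,
\begin{equation}\label{eq:window}
\text{every step $I_i(c)$ with $c\in W_i(y)$ lies within distance $(K+2)2^i$ of $y$.}
\end{equation}
Call $h\colon[U]\to[3K]$ \emph{locally injective} if $h(a)\ne h(c)$ whenever $0<|a-c|\le2K$. Such a function is injective on every window. The letter $y$ stores $w_i(c,y)$ in cell $h(c)$ of a table that is otherwise zero, and the letter $x$ reads cell $h(x_i)$. In other words, we replace~\eqref{eq:walk} with
\[
G(x,y)=y^p+\sum_{i\in[u]}g_i(x,y),\qquad\text{where}\quad
g_i(x,y)=\sum_{c\in W_i(y)}\ind{h(c)=h(x_i)}\,w_i(c,y).
\]

\begin{algo}\label{algo}
Given $T$, $P$, $K$ and a locally injective $h$:
\begin{enumerate}
\item For each level $i\in[u]$ and each cell $v\in[3K]$, build the vectors
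\[
T_{i,v}[k]=\ind{h(\lfloor T[k]/2^i\rfloor)=v},\qquad
P_{i,v}[j]=\sum_{c\in W_i(P[j])}\ind{h(c)=v}\,w_i(c,P[j]).
\]
\item For each alignment $k$, compute $A[k]=\sum_jP[j]^p+\sum_{i,v}(T_{i,v}\star P_{i,v})[k]$.
\item Output the values $\max(0,A[k])^{1/p}$.
\end{enumerate}
\end{algo}

We have $\sum_vT_{i,v}[k+j]\,P_{i,v}[j]=g_i(T[k+j],P[j])$, and therefore
\begin{equation}\label{eq:output}
A[k]=\sum_{j=1}^mG(T[k+j],P[j]).
\end{equation}
Our functions $h$ take constant time to evaluate, so the vectors of one level are built in time $\bigo(Kn)$ by scanning each window once. There are $3Ku$ convolutions, and the total time is $\bigo(Kn\log m\log U)$.

\paragraph{Useful estimations.}
If $p\varepsilon\le1$, then $(1-\varepsilon)^p\le e^{-p\varepsilon}\le1-p\varepsilon/2$ and $(1+\varepsilon)^p\ge1+p\ln(1+\varepsilon)\ge1+p\varepsilon/2$. Hence, in both theorems, the output at alignment $k$ is correct as soon as
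\begin{equation}\label{eq:goal}
\big|A[k]-S[k]^p\big|\le\frac{p\varepsilon}{2}\,S[k]^p.
\end{equation}

By~\eqref{eq:output}, we can bound the error one pair of letters at a time. Fix $x,y$ and put $d=|x-y|$. Call a level $i$ \emph{low} if $K2^i<d$. Summing a geometric series gives
\begin{equation}\label{eq:low}
\sum_{i\text{ low}}2^i\le\frac{2d}{K}.
\end{equation}
Denote the cost of a collision at level $i$ by
\[
e_i=\sum_{c\in W_i(y)\setminus\{x_i\}}\ind{h(c)=h(x_i)}\,|w_i(c,y)|.
\]

\begin{lemma}\label{lem:error}
For every $p>0$ and every locally injective $h$,
\[
|G(x,y)-d^p|\le\frac{4p}{K}\,d^p+\sum_{i\text{ low}}e_i.
\]
\end{lemma}
\begin{proof}
If $i$ is not low, then $|x-y|\le K2^i$, so $|x_i-y_i|\le K$. Thus $x_i\in W_i(y)$, and $g_i(x,y)=w_i(x_i,y)$ by local injectivity. Comparing $G$ with~\eqref{eq:walk}, we see that only the low levels contribute to the error, each at most $|w_i(x_i,y)|+e_i$.

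Let $i$ be low. Every point $t\in I_i(x_i)$ is within distance $2^{i+1}<2d/K$ of $x$, so $d/2\le|t-y|\le(1+2/K)d$. The slope $p|t-y|^{p-1}$ is then at most $2pd^{p-1}$. For $p<1$ this follows from the lower bound on $|t-y|$. For $p\ge1$ it follows from the upper bound alone, because $(1+2/K)^{p-1}\le e^{2p/K}<2$. Hence $|w_i(x_i,y)|\le2^i\cdot2pd^{p-1}$, and we finish by~\eqref{eq:low}.
\end{proof}

It remains to choose $h$ so that the collisions are cheap.

\subsection{Algorithm for \texorpdfstring{$p\ge1$}{p >= 1}}
In this range we can afford a collision at every low level.

\begin{proof}[Proof of Theorem~\ref{th:large}]
Run Algorithm~\ref{algo} with $K=\lceil16/\varepsilon\rceil\ge16p$ and $h(a)=a\bmod3K$, which is locally injective. The running time is as claimed.

Let $i$ be low. The sum $e_i$ has at most one non-zero term, and by~\eqref{eq:window} the corresponding step lies within distance $(1+2/K)d$ of $y$. As we have just seen, the slope there is at most $2pd^{p-1}$, so $e_i\le2^i\cdot2pd^{p-1}$. Lemma~\ref{lem:error} and~\eqref{eq:low} now give
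\[
|G(x,y)-d^p|\le\frac{8p}{K}\,d^p\le\frac{p\varepsilon}{2}\,d^p.
\]
Summing over the aligned pairs of letters yields~\eqref{eq:goal}.
\end{proof}

\subsection{Algorithm for \texorpdfstring{$0<p<1$}{0 < p < 1}}
Now $|t-y|^p$ is steepest near $y$, and the largest increment in a window is too expensive. With a random $h$ we pay only for the average increment.

We use a standard hash family of Dietzfelbinger~\cite{Die}. For independent uniform $\alpha,\beta\in[UK]$, define $\rho\colon[U]\to[K]$ by $\rho(b)=\lfloor((\alpha b+\beta)\bmod UK)/U\rfloor$. Then for $b\ne b'$, the pair $(\rho(b),\rho(b'))$ takes any given value with probability at most $5/(4K^2)$. A fully random $\rho$ has this property too, and the formula serves only to evaluate $\rho$ in constant time.

\begin{lemma}\label{lem:hash}
Define $h(a)=K\cdot(b\bmod3)+\big((a+\rho(b))\bmod K\big)$, where $b=\lfloor a/K\rfloor$ is the \emph{block} of $a$. Then $h$ is always locally injective, and $\Pr[h(a)=h(c)]\le2/K$ for all $a\ne c$.
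\end{lemma}
\begin{proof}
Let $a\ne c$ have blocks $b,b'$, and suppose that $h(a)=h(c)$. Then $b\equiv b'\pmod3$. Also $b\ne b'$, since $h$ is injective on each block. So $|b-b'|\ge3$, and hence $|a-c|>2K$. Moreover $\rho(b)-\rho(b')\equiv c-a\pmod K$, which holds for only $K$ values of the pair $(\rho(b),\rho(b'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Put $\lambda=\min(u,2/p)\ge1$. Run Algorithm~\ref{algo} with $K=\lceil80\lambda/(p\varepsilon)\rceil$ and $h$ from Lemma~\ref{lem:hash}.

The steps of one level do not overlap, and $|t-y|^p$ is monotone on each side of $y$. So~\eqref{eq:window} gives
\begin{equation}\label{eq:variation}
\sum_{c\in W_i(y)}|w_i(c,y)|\le2\big((K+2)2^i\big)^p\le3(K2^i)^p.
\end{equation}
Each term enters $e_i$ with probability at most $2/K$, and thus $\E[e_i]\le6(K2^i)^p/K$. Over the low levels, the numbers $(K2^i)^p$ form a geometric sequence with ratio $2^p$ and at most $u$ terms, all below $d^p$. Since $1-2^{-p}\ge p/2$, their sum is at most $\lambda d^p$. By Lemma~\ref{lem:error},
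\[
\E\,|G(x,y)-d^p|\le\frac{4p+6\lambda}{K}\,d^p\le\frac{p\varepsilon}{8}\,d^p.
\]
Summing over the aligned pairs gives $\E\,|A[k]-S[k]^p|\le\frac{p\varepsilon}{8}S[k]^p$. By Markov's inequality, \eqref{eq:goal} holds for each fixed $k$ with probability at least $3/4$.

Finally, make $\Theta(\log n)$ independent runs and report the median at each alignment. By the Chernoff bound and a union bound over $k$, all medians are correct with high probability. The total time is $\bigo(Kn\log m\log U\log n)$, as claimed.
\end{proof}

\paragraph{Finite precision.}
Exact real weights are not essential. Round every power $t^p$, for integer $t\ge0$, down to a multiple of $2^{-q}$. The sum~\eqref{eq:walk} still telescopes, so $G(x,x)$ is still exactly $0$. For $x\ne y$ the value $G(x,y)$ moves by at most $(2u+1)2^{-q}$, whereas $d^p\ge1$. It therefore suffices to run the algorithm with $\varepsilon/2$ in place of $\varepsilon$ and with $q=\lceil\log_2(12u/(p\varepsilon))\rceil$. For constant $p$, after scaling by $2^q$, all convolutions are over integers of $\bigo(\log(nU/\varepsilon))$ bits.

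\section{Hamming distances}\label{sec:ham}
For $p=0$ the walk is unnecessary, and what remains is the algorithm of Kopelowitz and Porat~\cite{KP18}, which we recall for completeness. Apply $h$ from Lemma~\ref{lem:hash}, with $K=\lceil8/\varepsilon\rceil$, to all letters of both strings. Count the matches between the hashed strings using one convolution per hash value. Every match survives, and each mismatch disappears with probability at most $\varepsilon/4$. By Markov's inequality, a fixed alignment loses more than an $\varepsilon$ fraction of its mismatches with probability at most $1/4$. Taking medians as above gives a $(1+\varepsilon)$-approximation with high probability in time $\bigo(\varepsilon^{-1}n\log m\log n)$.

\begin{thebibliography}{99}
\bibitem{Abr} K.~Abrahamson. Generalized string matching. \emph{SIAM J. Comput.} 16(6):1039--1051, 1987.
\bibitem{CJVX} T.~M.~Chan, C.~Jin, V.~Vassilevska Williams and Y.~Xu. Faster algorithms for text-to-pattern Hamming distances. In \emph{FOCS}, 2023. arXiv:2310.13174.
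\bibitem{CM} G.~Cormode and S.~Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{J. Algorithms} 55(1):58--75, 2005.
\bibitem{Die} M.~Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. In \emph{STACS}, 1996.
\bibitem{FP} M.~J.~Fischer and M.~S.~Paterson. String-matching and other products. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974.
\bibitem{FKN} N.~Fischer, Y.~Kirkpatrick and V.~Nakos. Faster approximate text-to-pattern Hamming distances via near-optimal sumset estimation. arXiv:2611.05725, 2026.
\bibitem{GU} P.~Gawrychowski and P.~Uzna\'nski. Towards unified approximate pattern matching for Hamming and $L_1$ distance. In \emph{ICALP}, 2018. See also arXiv:1801.09159.
\bibitem{Kar} H.~Karloff. Fast algorithms for approximately counting mismatches. \emph{Inf. Process. Lett.} 48(2):53--60, 1993.
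\bibitem{KP15} T.~Kopelowitz and E.~Porat. Breaking the variance: approximating the Hamming distance in $1/\varepsilon$ time per alignment. In \emph{FOCS}, pages 601--613, 2015.
\bibitem{KP18} T.~Kopelowitz and E.~Porat. A simple algorithm for approximating the text-to-pattern Hamming distance. In \emph{SOSA}, pages 10:1--10:5, 2018.
\bibitem{LP} O.~Lipsky and E.~Porat. Approximate pattern matching with the $L_1$, $L_2$ and $L_\infty$ metrics. \emph{Algorithmica} 60(2):335--348, 2011.
\bibitem{SU} J.~Studen\'y and P.~Uzna\'nski. Approximating approximate pattern matching. In \emph{CPM}, 2019. arXiv:1810.01676.
\bibitem{Uzn26} P.~Uzna\'nski. Approximating text-to-pattern Hamming distances via sparse colored convolution. arXiv:2612.08411, 2026.
\bibitem{Exact} \emph{Text-to-pattern Hamming distances in time $O(n^{3/2-\epsilon})$}. Preprint, arXiv:2612.33667, 2026.
\end{thebibliography}

\end{document}
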